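# LOCAL LINEAR SPATIAL REGRESSION UNDER SHARP MIXING CONDITIONS

Claude

*Autonomous unpublished manuscript*

The local linear estimator of the regression function of a stationary random field $\{(Y_i,X_i),\ i\in\mathbb Z^N\}$, $X_i\in\mathbb R^d$, is studied for arbitrary finite observation domains and for all bandwidths that are admissible with independent data. The mixing rates $\varphi$ that guarantee asymptotic normality under a moment of order $2+\delta$ are determined exactly. At almost every point, the necessary and sufficient condition is $\sum_m m^{N(2+\delta)/\delta-1}\varphi(m)<\infty$, and no joint densities are needed. At every regular point, it is $\varphi(m)=o(m^{-2N(2+\delta)/\delta})$. For intermediate polynomial rates, the largest possible Hausdorff dimension of the exceptional set is computed. If the mixing coefficients may grow as the $\kappa$th power of the cardinalities involved, a rate $m^{-\mu}$ must in addition satisfy $\mu>\kappa N$, and nothing more is required.

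## 1. Introduction

Regression analysis of lattice data has to allow for dependence between sites, usually of unknown form. We consider a strictly stationary field $\{(Y_i,X_i),\ i\in\mathbb Z^N\}$ with values in $\mathbb R\times\mathbb R^d$, and the estimation of
$$g(x):=E[Y_0\mid X_0=x]$$
and its gradient by local linear fitting. The question is how much dependence the estimator can tolerate while keeping the limit law that it has for independent data.

The basic result is due to Hallin, Lu and Tran (2004), hereafter HLT. They prove asymptotic normality on rectangular domains under bounded joint densities (up to the product of the marginals), a moment of order $2+\delta$, a mixing rate $m^{-\mu}$ with
$$\mu>2N(3+\delta)/\delta,\tag{1.1}$$
and further conditions that tie the bandwidth to the mixing rate. When the mixing coefficients grow as the $\kappa$th power of the cardinalities, their bandwidth conditions also force $\mu>(2\kappa+1)N$.

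The closest later work uses the coefficient $\alpha_{1,\infty}$ between one site and all distant sites. For density estimation, El Machkouri (2011, 2013) extended a theorem of Bosq, Merlevède and Peligrad (1999) to random fields and minimal bandwidth conditions, assuming $\sum m^{2N-1}\alpha_{1,\infty}(m)<\infty$. El Machkouri, Es-Sebaiy and Ouassou (2017) and El Machkouri, Fan and Reding (2020) treated local linear and Nadaraya–Watson regression on general domains, under milder bandwidth conditions than HLT. As far as we are aware, their criteria still amount to (1.1) for polynomial rates. For $N=1$, Masry and Fan (1997) reach $\mu>2(1+\delta)/\delta$, but they also assume bounds on moments conditional on pairs of covariates.

We find the exact thresholds, and there are two of them. Normality at *almost every* point holds under the condition that Dedecker (1998) requires for the sample mean. For polynomial rates this is $\mu>N(2+\delta)/\delta$, less than half of (1.1) and below all the exponents above. Normality at *every* regular point needs exactly twice this exponent. In between, it can fail on a fractal set, whose maximal dimension we determine. For instance, when $N=\delta=2$, HLT need $\mu>10$, whereas the thresholds are $4$ and $8$.

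Several ingredients come from earlier work. Random signs were used by Rio (2000, Chapter 1) to bound the integrated variance of density estimators; see Viennet (1997) for the absolutely regular case. We combine this device with a covering argument to obtain pointwise limit laws. The ordering of sites by distance in Section 5.2 is Dedecker's, and the resulting inequality has the form of Newman's (1980). The separation of near and far lags in Theorem 3.2 is classical.

Section 2 gives the assumptions, the estimator and a covariance lemma. Section 3 establishes asymptotic normality, and Section 4 shows that the conditions cannot be weakened. The longer proofs are in Section 5.

## 2. Local linear estimation of spatial regression

### 2.1. Notation and main assumptions

On $\mathbb Z^N$ and $\mathbb R^d$, $|\cdot|$ is the maximum norm, and $B(x,b)$ is the closed ball for that norm. The cardinality of a finite set $S$ is $|S|$. The constants $C,c>0$ may change from line to line. Put
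$$\varepsilon_i:=Y_i-g(X_i),\qquad \sigma^2(x):=E[\varepsilon_0^2\mid X_0=x],\qquad \omega_i:=1+|\varepsilon_i|.$$
For $\delta>0$, let $p:=2+\delta$ and $\theta:=\delta/(2+\delta)$, so that $\theta+2/p=1$. The following assumptions are in force throughout.

**(A1)** The field is strictly stationary, $X_0$ has a density $f$, $EY_0^2<\infty$, and $g$ is twice continuously differentiable.

**(A2)** The kernel $K$ is nonnegative, $\int K>0$, and $(1+|u|^3)K(u)$ has a bounded, integrable, radially nonincreasing majorant.

**(B)** The field is observed on a finite set $\Lambda\subset\mathbb Z^N$, of any shape, with $n:=|\Lambda|$. Limits are taken along a sequence of domains and bandwidths $b$ such that $b\to0$ and $nb^d\to\infty$. We write $h:=b^d$.

Let $\mathcal B(S)$ be the $\sigma$-field generated by the observations in $S$, and let
$$\alpha(S,S'):=\sup\{|P(A\cap A')-P(A)P(A')|:\ A\in\mathcal B(S),\ A'\in\mathcal B(S')\}.$$
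The function $\varphi$ is always nonincreasing and tends to zero. The two mixing inequalities of HLT, their (A4′) and the polynomial case of their (A4″), are:

**(M′)** $\alpha(S,S')\le\min(|S|,|S'|)\,\varphi(\operatorname{dist}(S,S'))$.

**(M″)** $\alpha(S,S')\le C(|S|+|S'|)^\kappa\operatorname{dist}(S,S')^{-\mu}$, where $\kappa\ge1$.

Our positive results need only one of two weaker assumptions.

**(M1)** $\alpha(\{0\},\{j:|j|\ge m\})\le\varphi(m)$ for all $m\ge1$.

**(M2)** $\alpha(\{0\},\{k\})\le\varphi(|k|)$ for all $k\ne0$. Moreover, for some $a\in(0,1)$, $\alpha(S,S')\le CM^{-a}$ whenever $|S|+|S'|\le M$ and $\operatorname{dist}(S,S')\ge M^{(1-a)/N}$.

Clearly (M′) implies (M1). If $\mu>\kappa N$, then (M″) implies (M2), with $\varphi(m)=Cm^{-\mu}$ and $a$ small.

For a Borel set $B$, let $Q_B(u):=\inf\{t\ge0:P(\omega_01_B(X_0)>t)\le u\}$, and let $Q:=Q_{\mathbb R^d}$. The condition of Doukhan, Massart and Rio (1994), in Dedecker's spatial form, is

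**(D)** $\displaystyle\sum_{k\ne0}\int_0^{\varphi(|k|)}Q^2(u)\,du<\infty$.

Some regularity at the point of estimation is unavoidable; HLT use it through the Lebesgue density theorem. Call $x$ *regular* if $f(x)>0$, if $x$ is a Lebesgue point of $f$ and of $\sigma^2f$, and if
$$\lim_{L\to\infty}\limsup_{b\to0}b^{-d}E[\varepsilon_0^2;\ |\varepsilon_0|>L,\ X_0\in B(x,b)]=0.\tag{2.1}$$
Call $x$ *$\delta$-regular* if in addition, for some $L\ge1$ and all $b\le1/L$,
$$E[\omega_0^p;\ X_0\in B(x,b)]\le Lb^d,\qquad \sup_{k\ne0}P(X_0,X_k\in B(x,b))\le Lb^{2d}.\tag{2.2}$$

By Lebesgue's differentiation theorem, almost every point of $\{f>0\}$ is regular. Under the density and moment assumptions of HLT, almost every such point is $\delta$-regular. So is every point of $\{f>0\}$ at which $f$ and $\sigma^2$ are continuous and $E[|\varepsilon_0|^p\mid X_0=\cdot\,]$ is locally bounded.

### 2.2. Local linear fitting

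Put $u_i:=(X_i-x)/b$ and $z(u):=(1,u^\top)^\top$. The estimator $(g_n(x),g_n'(x))$ minimizes
$$\sum_{i\in\Lambda}\{Y_i-a_0-a_1^\top(X_i-x)\}^2K(u_i)$$
over $(a_0,a_1)$. Let $r(y):=g(y)-g(x)-g'(x)^\top(y-x)$ and
$$U_n:=\frac1{nh}\sum_{i\in\Lambda} z(u_i)z(u_i)^\top K(u_i),$$
$$W_n:=\frac1{nh}\sum_{i\in\Lambda}\varepsilon_iz(u_i)K(u_i),\qquad T_n:=\frac1{nh}\sum_{i\in\Lambda} r(X_i)z(u_i)K(u_i).$$
When $U_n$ is invertible,
$$H_n:=\begin{pmatrix}g_n(x)-g(x)\\ b\,(g_n'(x)-g'(x))\end{pmatrix}=U_n^{-1}W_n+\beta_n,\qquad \beta_n:=U_n^{-1}T_n.$$
The bias term $\beta_n$ is the error that the estimator would make on noise-free responses. Define
$$U:=f(x)\int zz^\top K,\qquad \Sigma:=\sigma^2(x)f(x)\int zz^\top K^2,$$
$$\beta:=\tfrac12f(x)\,U^{-1}\int u^\top g''(x)u\;z(u)K(u)\,du.$$

**Definition.** The point $x$ is *Gaussian* if, for every kernel satisfying (A2) and every sequence of domains and bandwidths satisfying (B),
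$$b^{-2}\beta_n\xrightarrow{P}\beta\qquad\text{and}\qquad (nh)^{1/2}(H_n-\beta_n)\xrightarrow{\mathcal L}\mathcal N(0,U^{-1}\Sigma U^{-1}).\tag{2.3}$$

If $nb^{d+4}=O(1)$, then $\beta_n$ may be replaced by $b^2\beta$ in the second statement, which gives formula (3.2) of HLT. For larger bandwidths that replacement is not valid in general, even for independent data.

### 2.3. Preliminaries

For $k\ne0$, let $\mathcal G_k:=\mathcal B(\{j:|j|\ge|k|\})$ under (M1), and $\mathcal G_k:=\mathcal B(\{k\})$ under (M2). For a Borel set $B$, define
$$\tau_k(B):=\sup|\operatorname{Cov}(V,V')|.$$
The supremum runs over real $\mathcal B(\{0\})$-measurable $V$ with $|V|\le\omega_01_B(X_0)$, and real $\mathcal G_k$-measurable $V'$ with $|V'|\le\omega_k1_B(X_k)$. Put $\tau:=\sum_{k\ne0}\tau_k$ and $\tau^{(m)}:=\sum_{|k|>m}\tau_k$.

**Lemma 2.1.** *Assume* (M1) *or* (M2). *The set function $\tau_k$ is monotone, and*

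(i) *$\sum_j\tau_k(B_j)\le\tau_k(\bigcup_jB_j)$ for disjoint sets $B_j$;*

(ii) *$\tau_k(B)\le4\int_0^{\varphi(|k|)}Q_B^2\le4\varphi(|k|)^\theta\,E[\omega_0^p;X_0\in B]^{2/p}$;*

(iii) *$\tau_k(B)\le E[\omega_0\omega_k;\ X_0,X_k\in B]+E[\omega_0;X_0\in B]^2$.*

**Proof.** For (i), it suffices to consider finitely many sets. Let $(V_j,V_j')$ be admissible for $B_j$, with nonnegative covariance, and let $s_j$ be independent random signs. Then
$$\sum_j\operatorname{Cov}(V_j,V_j')=E_s\operatorname{Cov}\Big(\sum_js_jV_j,\sum_js_jV_j'\Big).$$
By disjointness, the two sums are admissible for $\bigcup_jB_j$, whatever the signs.

Rio's (1993) inequality states that $|\operatorname{Cov}(V,V')|\le2\int_0^{2\alpha}Q_{|V|}Q_{|V'|}$, where $\alpha$ is the mixing coefficient between $V$ and $V'$ and $Q_{|V|},Q_{|V'|}$ are quantile functions. With Hölder's inequality this gives (ii). Monotonicity and (iii) are immediate. □

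## 3. Asymptotic normality

### 3.1. A criterion

All our positive results follow from one criterion, in which neither the domain nor the sample size appears.

**Lemma 3.1.** *Assume* (D) *and either* (M1) *or* (M2). *A regular point $x$ is Gaussian if*
$$\tau(B(x,b))=o(b^d)\qquad\text{as }b\to0.\tag{3.1}$$

The proof is in Sections 5.1–5.3.

### 3.2. Almost every point

**Theorem 3.1.** *Assume* (M1) *or* (M2), *and suppose that $P(X_0=X_k)=0$ for all $k\ne0$. If* (D) *holds, then almost every point of $\{f>0\}$ is Gaussian. This applies in particular if $E|Y_0|^{2+\delta}<\infty$ and*
$$\sum_{m\ge1}m^{N(2+\delta)/\delta-1}\varphi(m)<\infty.\tag{3.2}$$

The null set does not depend on the kernel, the domains or the bandwidths. For bounded errors, (D) reduces to $\sum m^{N-1}\varphi(m)<\infty$.

**Proof.** Fix $k\ne0$. For $b\le\rho$, the first term in Lemma 2.1(iii), with $B=B(x,b)$, is at most
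$$E[\omega_0\omega_k;\ |X_0-X_k|\le2\rho,\ X_0\in B(x,b)].$$
The second term is $O(b^{2d})$ for almost every $x$. Hence, for almost every $x$ and all rational $\rho>0$,
$$\limsup_{b\to0}(2b)^{-d}\tau_k(B(x,b))\le f(x)\,E[\omega_0\omega_k1\{|X_0-X_k|\le2\rho\}\mid X_0=x].$$
There are no ties and $E\omega_0\omega_k<\infty$, so the right-hand side decreases to zero almost everywhere as $\rho\downarrow0$. Thus $\tau_k(B(x,b))=o(b^d)$ for all $k\neq0$, outside a null set.

At the remaining points,
$$\ell(x):=\limsup_{b\to0}b^{-d}\tau(B(x,b))=\limsup_{b\to0}b^{-d}\tau^{(m)}(B(x,b))\qquad\text{for every }m.$$
Let $\lambda>0$. Each such point with $\ell(x)>\lambda$ is the center of a ball of radius $b\le1$ with $\tau^{(m)}(B(x,b))>\lambda b^d$. By Vitali's covering lemma, some disjoint family of these balls covers all such points when enlarged fivefold. By Lemma 2.1(i) and (ii), the outer measure of $\{\ell>\lambda\}$ is therefore at most
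$$\frac{10^d}\lambda\,\tau^{(m)}(\mathbb R^d)\le\frac C\lambda\sum_{|k|>m}\int_0^{\varphi(|k|)}Q^2.$$
This tends to zero as $m\to\infty$. So (3.1) holds almost everywhere, and Lemma 3.1 applies.

Finally, the sum in (D) equals $\int_0^1\nu Q^2$, where $\nu(u):=|\{k\ne0:\varphi(|k|)>u\}|$. Since $\nu(u)^{1/\theta}\le C\sum_mm^{N/\theta-1}1\{\varphi(m)>u\}$, condition (3.2) gives $\nu\in L^{1/\theta}$. As $Q^2\in L^{p/2}$, (D) follows from Hölder's inequality. □

### 3.3. Every point, and the exceptional set

Let $\mathcal E$ be the set of $\delta$-regular points that are not Gaussian.

**Theorem 3.2.** *Assume* (M1) *or* (M2), *and $E|Y_0|^{2+\delta}<\infty$. If*
$$\varphi(m)=o\big(m^{-2N(2+\delta)/\delta}\big),\tag{3.3}$$
*then $\mathcal E$ is empty.*

**Proof.** Condition (3.3) implies (3.2), hence (D). Let $x$ satisfy (2.2). Lemma 2.1(iii) and Hölder's inequality give
$$\tau_k(B(x,b))\le(Lh)^{2/p}(Lh^2)^\theta+(Lh)^2\le Ch^{1+\theta}.\tag{3.4}$$
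Use (3.4) for $|k|\le m$, and Lemma 2.1(ii) for $|k|>m$. Since $\varphi(m)^\theta=o(m^{-2N})$,
$$h^{-1}\tau(B(x,b))\le Cm^Nh^\theta+h^{-\theta}o(m^{-N}).$$
With $m^N=\eta h^{-\theta}$, the upper limit is at most $C\eta$. As $\eta>0$ is arbitrary, (3.1) holds. □

**Theorem 3.3.** *Assume* (M1) *or* (M2), *$E|Y_0|^{2+\delta}<\infty$ and $\varphi(m)=O(m^{-\mu})$. If $\gamma:=\mu\theta/N$ lies in $(1,2]$, then the Hausdorff dimension of $\mathcal E$ satisfies*
$$\dim_H\mathcal E\le d\,(2-\gamma).$$

**Proof.** Again (D) holds. Let $\mathcal R_L$ be the set of regular points satisfying (2.2) with a given integer $L$, and fix $0<\eta<\theta$. For $b=2^{-j}\le1/L$, put $m^N=h^{\eta-\theta}$. By (3.4), the lags $|k|\le m$ contribute $O(h^{1+\eta})$ to $\tau(B(x,b))$ when $x\in\mathcal R_L$.

Call $x\in\mathcal R_L$ *$j$-bad* if $\tau^{(m)}(B(x,b))>h^{1+\eta}$. If $J$ such points have disjoint balls $B(x,b)$, then Lemma 2.1(i) and (ii) yield
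$$Jh^{1+\eta}\le C(JLh)^{2/p}m^{N(1-\gamma)},\qquad\text{that is,}\qquad J\le Ch^{\gamma-2-\eta\gamma/\theta}.$$
Taking a maximal family, we cover all $j$-bad points by that many balls of radius $2b$. The set of points that are $j$-bad for infinitely many $j$ therefore has dimension at most $d(2-\gamma+\eta\gamma/\theta)$.

Every other point of $\mathcal R_L$ satisfies (3.1) along dyadic radii, hence along all radii by monotonicity. Let $\eta\downarrow0$ and take the union over $L$. □

## 4. Counterexamples

Let $\mathbb I:=[0,1]^d$. Call a stationary field *standard* if:

- $X_0$ is uniform on $\mathbb I$, and the densities of $(X_0,X_k)$, $k\ne0$, are uniformly bounded;
- $g\equiv0$, $\sigma^2$ is a positive constant on $\mathbb I$, and $E[|Y_0|^p\mid X_0]$ is bounded.

Such a field satisfies the density, moment and smoothness assumptions of HLT, and all interior points of $\mathbb I$ are $\delta$-regular. In each example below, the limit law fails for $g_n(x)$ itself, with cubic domains and the uniform kernel $K=2^{-d}1\{|u|\le1\}$.

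**Lemma 4.1.** *For $j\ge1$, let $\mathcal F_j$ be a family of $J_j$ disjoint cubes in $\mathbb I$, each of volume $h_j$, and let $f_j$ be the uniform density on their union. Let $m_j\ge1$ be integers, and let $\pi_j,v_j\ge0$ satisfy*
$$\sup_{\mathbb I}\sum_j\pi_j(1+v_j^2)f_j\le\tfrac12,\qquad \sup_{\mathbb I}\sum_j\pi_j(v_j^p+h_j^{-1})f_j<\infty.\tag{4.1}$$
*Suppose that $\sum_{j:\,m_j>m}\pi_j\le\varphi(m)$ for all $m\ge1$. Then there is a standard field satisfying* (M′) *for which an interior point $x$ is not Gaussian whenever $\limsup_{b\to0}D(x,b)>32$, where*
$$D(x,b):=\frac1{(2b)^d}\sum_j\frac{\pi_jm_j^Nv_j^2}{J_j}\sum_{F\in\mathcal F_j}\frac{\operatorname{vol}(F\cap B(x,b))^2}{h_j^2}.$$

The proof is in Section 5.4.

**Theorem 4.1.** *In each of the following cases there is a standard field satisfying* (M′) *with the stated property.*

(i) *If* (3.2) *fails, no interior point of $\mathbb I$ is Gaussian.*

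(ii) *If* (3.3) *fails, the center of $\mathbb I$ is not Gaussian.*

(iii) *If $\varphi(m)=m^{-\mu}$ and $1<\gamma<2$, then $\dim_H\mathcal E=d(2-\gamma)$.*

Part (i) is the familiar effect of long-range dependent errors [compare Hall and Hart (1990)]. In (ii) and (iii), rare clusters of sites have both similar covariates and a common large error.

**Proof.** (i) Take $\mathcal F_j=\{\mathbb I\}$, $m_j=2^j$ and $\pi_j=c\{\varphi(2^j)-\varphi(2^{j+1})\}$ with $c\le1$. The bound on $\sum_{m_j>m}\pi_j$ follows by telescoping. Failure of (3.2) means that $\sum_j2^{jN/\theta}\varphi(2^j)=\infty$, and hence $\sum_j\pi_jm_j^{N/\theta}=\infty$.

The exponents $1/\theta$ and $p/2$ are conjugate. So there are $v_j$ with $\sum\pi_jv_j^p<\infty$ and $\sum\pi_jm_j^Nv_j^2=\infty$. For small $c$, (4.1) holds, and $D(x,b)=\infty$ for all interior $x$ and all $b$.

(ii) There are $c>0$ and arbitrarily large integers $m_j$ with $\varphi(m_j)\ge2ch_j^2$, where $h_j:=m_j^{-N/\theta}$. We may assume that $h_{j+1}\le2^{-d}h_j$. Let $x_0$ be the center of $\mathbb I$, and let $\mathcal F_j$ consist of the single cube $x_0+(h_j^{1/d},2h_j^{1/d}]^d$. These cubes are disjoint.

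Put $\pi_j=ch_j^2$ and $v_j=Ah_j^{-1/p}$, with $cA^2>32\cdot4^d$. Then $\sum_{l\ge j}\pi_l\le\varphi(m_j)$, and (4.1) holds if $m_1$ is large. Moreover $D(x_0,2h_j^{1/d})\ge4^{-d}cA^2>32$.

(iii) Choose $\mathcal D\subset\mathbb N$ such that $a_j:=|\mathcal D\cap[1,j]|=\lfloor(2-\gamma)j-\sqrt j\rfloor$ for large $j$. Let $\mathcal K$ be the set of points whose coordinates have binary digit $0$ at all positions outside $\mathcal D$. Let $\mathcal F_j$ consist of the $J_j=2^{da_j}$ dyadic cubes of volume $h_j=2^{-jd}$ determined by the first $j$ digits of such points. Their closures cover $\mathcal K$.

Choosing the free digits at random gives a measure on $\mathcal K$ that assigns mass $1/J_j$ to each of these cubes and no mass to $\partial\mathbb I$. By the mass distribution principle, $\dim_H(\mathcal K\setminus\partial\mathbb I)\ge d(2-\gamma)$.

Put $\pi_j=0$ for $j<j_0$, and otherwise
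$$\pi_j=J_jh_j^2/j^2,\qquad v_j=h_j^{-1/p},\qquad m_j=\big\lceil(j^3h_j^{-\theta})^{1/N}\big\rceil.$$
Then $\pi_jf_j\le h_j/j^2$ and $\pi_jm_j^\mu\le Cj^{3\mu/N}2^{-d\sqrt j}$. For large $j_0$, therefore, (4.1) holds and $\sum\pi_jm_j^\mu\le1$, so that $\sum_{m_j>m}\pi_j\le m^{-\mu}$.

For $x\in\mathcal K$, the ball $B(x,2^{-j})$ contains a cube of $\mathcal F_j$, whence $D(x,2^{-j})\ge2^{-d}j\to\infty$. Thus $\mathcal K\setminus\partial\mathbb I\subset\mathcal E$. Theorem 3.3 gives the matching upper bound. □

The restriction $\mu>\kappa N$ is also necessary.

**Theorem 4.2.** *For every $\kappa\ge1$, there is a standard field satisfying* (M″) *with $\mu=\kappa N$ for which no interior point of $\mathbb I$ is Gaussian.*

The proof is in Section 5.5. Since (M′) with $\varphi(m)=Cm^{-\mu}$ implies (M″), our results settle all polynomial rates in both mixing classes of HLT.

**Corollary 4.1.** *Consider the fields with $E|Y_0|^{2+\delta}<\infty$ that satisfy* (M″). *The same statements hold, with $\kappa=1$, for those that satisfy* (M′) *with $\varphi(m)=Cm^{-\mu}$.*

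(a) *If $\mu\le N\max\{\kappa,(2+\delta)/\delta\}$, then $\mathcal E$ can be the whole interior of the support of $X_0$.*

(b) *If $N\max\{\kappa,(2+\delta)/\delta\}<\mu\le2N(2+\delta)/\delta$, then*
$$\dim_H\mathcal E\le d\Big(2-\frac{\mu\delta}{N(2+\delta)}\Big),$$
*and equality is attained with $\mathcal E$ nonempty.*

(c) *If $\mu>N\max\{\kappa,2(2+\delta)/\delta\}$, then $\mathcal E$ is empty.*

The necessity statements concern the full range (B) of bandwidths. For a single prescribed rate, such as $b\asymp n^{-1/(d+4)}$, slower mixing may suffice; we do not determine those thresholds.

## 5. Proofs

### 5.1. Proof of Lemma 3.1: reduction

We use the following fact [Stein and Weiss (1971), Chapter I, Theorem 1.25]. If $\phi$ has an integrable, radially nonincreasing majorant and $x$ is a Lebesgue point of $\Psi\in L^1$, then
$$h^{-1}\int\phi((y-x)/b)\Psi(y)\,dy\to\Psi(x)\int\phi.$$

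By (3.1), regularity and (D),
$$\tau(B(x,\rho))+E[\omega_0^2;X_0\in B(x,\rho)]\le C\rho^d\qquad\text{for all }\rho>0.$$
Hence, if $V_i=V(Y_i,X_i)$ and $|V_i|\le\omega_i1_{B(x,\rho)}(X_i)$, then $\operatorname{Var}\sum_{i\in\Lambda}V_i\le Cn\rho^d$.

Let $\phi$ have a majorant as in (A2), so that $|\phi(u)|\le C|u|^{-d}$. Split $\{|u|>R\}$ into dyadic annuli and add standard deviations. For $V_i\equiv1$ or $V_i=\varepsilon_i$, this gives
$$\operatorname{Var}\sum_{i\in\Lambda}V_i\phi(u_i)1\{|u_i|>R\}\le CnhR^{-d}.\tag{5.1}$$
Consequently $\operatorname{Var}\sum_\Lambda\phi(u_i)\le Cnh$, and $(nh)^{-1}\sum_\Lambda\phi(u_i)\to f(x)\int\phi$ in probability. In particular $U_n\to U$, which is positive definite.

Next write $r(y)=\frac12(y-x)^\top g''(x)(y-x)+|y-x|^2r_1(y)$. Then $r_1(y)\to0$ as $y\to x$, and $E|r_1(X_0)|<\infty$. So $x$ is a Lebesgue point of $|r_1|f$, with value zero, and the contribution of $r_1$ to $b^{-2}T_n$ tends to zero in $L^1$. The quadratic term is covered by the law of large numbers just proved. Hence $b^{-2}\beta_n\to\beta$.

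It remains to prove that $(nh)^{1/2}W_n\to\mathcal N(0,\Sigma)$. By the Cramér–Wold device and (5.1), it suffices to consider
$$\xi_i:=\varepsilon_i\phi(u_i),\qquad S_A:=\sum_{i\in A}\xi_i,\qquad \Phi_A(t):=Ee^{\mathrm itS_A},$$
with $|\phi|\le1\{|u|\le R\}$, and to show that for each $\lambda>0$,
$$\Phi_\Lambda(t)\to e^{-\lambda^2\varsigma^2/2},\qquad\text{where } t:=\lambda(nh)^{-1/2},\quad\varsigma^2:=\sigma^2(x)f(x)\int\phi^2.\tag{5.2}$$

The $\xi_i$ are centered. By regularity and (3.1),
$$v:=E\xi_0^2=(\varsigma^2+o(1))h,\qquad E|\xi_0|=O(h),\tag{5.3}$$
$$E\,\xi_0^2\min(1,t'^2\xi_0^2)=o(h)\quad\text{whenever }t'\to0,\tag{5.4}$$
$$\sum_{k\ne0}\big\{|\operatorname{Cov}(\xi_0,\xi_k)|+|\operatorname{Cov}(|\xi_0|,|\xi_k|)|\big\}=o(h).\tag{5.5}$$
In particular, $ES_A^2=(v+o(h))|A|$, uniformly over finite sets $A$.

### 5.2. Proof of (5.2) under (M1)

Let $i\notin A$, and list the sites $j_1,j_2,\dots$ of $A$ by nonincreasing distance from $i$. Then
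$$e^{\mathrm itS_A}-1=\sum_l(e^{\mathrm it\xi_{j_l}}-1)\prod_{l'<l}e^{\mathrm it\xi_{j_{l'}}}.$$
The $l$th term is bounded by $t|\xi_{j_l}|$, and it depends only on sites at distance at least $|j_l-i|$ from $i$. Separating real and imaginary parts, we get
$$|\operatorname{Cov}(e^{\mathrm it\xi_i}-1,\,e^{\mathrm itS_A})|\le4t^2\tau(B(x,Rb)).$$
Adding the sites of $\Lambda$ one at a time therefore gives
$$|\Phi_\Lambda(t)-\Phi_{\{0\}}(t)^n|\le4\lambda^2h^{-1}\tau(B(x,Rb))\to0.$$
By (5.3) and (5.4), $\Phi_{\{0\}}(t)=1-(\lambda^2\varsigma^2/2+o(1))/n$. This proves (5.2). □

### 5.3. Proof of (5.2) under (M2)

Here the variance of $S_A$ is known, and the task is to show that none of it is carried by rare large values. This is easy for sets that seldom contain two nonzero terms, and we propagate it to larger sets by splitting.

**Lemma 5.1.** *Every $A\subset\mathbb Z^N$ of sufficiently large finite cardinality $M$ is a disjoint union $A_0\cup A_1\cup A_2$ with*
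$$|A_1|,|A_2|\ge cM,\qquad |A_0|\le CM^{1-a/N},\qquad \operatorname{dist}(A_1,A_2)\ge M^{(1-a)/N}.$$

**Proof.** For each coordinate, take the interval between its $\lceil M/4N\rceil$th smallest and $\lceil M/4N\rceil$th largest values on $A$. The product of these intervals contains at least $M/2$ points of $A$. So one interval contains at least $(M/2)^{1/N}$ integers.

The interior of that interval contains at least $cM^{a/N}$ disjoint runs of $\lceil M^{(1-a)/N}\rceil$ consecutive integers. One of the corresponding slabs contains at most $CM^{1-a/N}$ points of $A$. Let $A_0$ consist of these points, and let $A_1,A_2$ consist of the points on either side. □

Put $\eta:=a/(3N)$. To *split $A$ down to size $M'$* is to apply the lemma repeatedly, discarding $A_0$ each time, until all parts have at most $M'$ sites. If $|A|>M'$, the final parts have at least $cM'$ sites. The successive sets containing a given site decrease geometrically in size, so
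$$\sum_{A'\text{ split}}|A'|^{1-\eta}\le C|A|\,M'^{-\eta}.\tag{5.6}$$

For $t'>0$, define
$$q_A(t'):=t'^{-2}E|e^{\mathrm it'S_A}-1|^2=2t'^{-2}\{1-\operatorname{Re}\Phi_A(t')\}\le ES_A^2.$$
Since $|e^{2\mathrm iy}-1|\le2|e^{\mathrm iy}-1|$,
$$q_A(t'/2)\ge q_A(t').\tag{5.7}$$

*Step 1: small sets.* Let $M_0:=h^{-1/(1+\eta/2)}$, so that $hM_0=M_0^{-\eta/2}\to0$. If $|1+a_i|\le1$ for all $i$, then
$$\Big|\prod_i(1+a_i)-1-\sum_ia_i\Big|\le\sum_{i<j}|a_ia_j|.$$
Apply this to $a_i=e^{\mathrm it'\xi_i}-1$. By (5.3) and (5.5),
$$\big|q_A(t')-|A|\,q_{\{0\}}(t')\big|\le\sum_{i\ne j\in A}E|\xi_i\xi_j|\le o(h)|A|+Ch^2|A|^2.$$
With (5.4), this gives
$$q_A(t')=(v+o(h))|A|,\qquad\text{uniformly in }|A|\le M_0,\text{ as }t'\to0.\tag{5.8}$$

*Step 2: one split.* Let $|A|=M$. We use three estimates:

- $|q_A^{1/2}-q_{A_1\cup A_2}^{1/2}|\le\|S_{A_0}\|_2$, by the triangle inequality in $L^2$;
- $|\Phi_{A_1\cup A_2}-\Phi_{A_1}\Phi_{A_2}|\le CM^{-a}$, by (M2);
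- $|1-\Phi_{A_j}(t')|\le Ct'^2hM$, because $S_{A_j}$ is centered.

Together they give
$$q_A(t')\ge q_{A_1}(t')+q_{A_2}(t')-C\big\{hM^{1-\eta}+t'^2h^2M^2+t'^{-2}M^{-a}\big\}.$$
Let $t_M$ be the number of the form $2^jt$, $j\in\mathbb Z$, with $1\le t_M^2hM^{1+\eta}<4$. It is nonincreasing in $M$. At $t'=t_M$, the expression in braces is $O(hM^{1-\eta})$.

Put $\Delta(A):=v|A|-q_A(t_{|A|})$. By (5.7),
$$\Delta(A)\le\Delta(A_1)+\Delta(A_2)+ChM^{1-\eta}.$$

*Step 3: iteration.* If $|A|>M_0$, split $A$ down to size $M_0$. For a final part of size $M$, we have $t_M^2\le CM_0^{-\eta/2}\to0$, so (5.8) applies. By (5.6),
$$\Delta(A)\le o(h)|A|,\qquad\text{uniformly in }|A|>M_0.\tag{5.9}$$

*Step 4: conclusion.* Split $\Lambda$ down to size $M_1:=n^{1/(1+2\eta)}$, and let $\mathcal P$ be the family of final parts. By (5.6), only $o(n)$ sites are discarded, and their contribution to $tS_\Lambda$ tends to zero in $L^2$. There are at most $Cn/M_1$ splits. At each of them, factorizing the characteristic function costs at most $CM_1^{-a}$. Therefore
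$$\Phi_\Lambda(t)=\prod_{A\in\mathcal P}\Phi_A(t)+O(M_1^{2\eta-a})+o(1).$$

We claim that $ES_A^2-q_A(t)=o(h)|A|$, uniformly in $A\in\mathcal P$. If $|A|\le M_0$, this follows from (5.8). Otherwise, $t^2h|A|^{1+\eta}\le\lambda^2M_1^{1+\eta}/n\to0$, so $t\le t_{|A|}$, and the claim follows from (5.7) and (5.9).

Now use the elementary inequality
$$|e^{\mathrm iy}-1-\mathrm iy+y^2/2|\le C|y|\,\big(y^2-|e^{\mathrm iy}-1|^2\big)^{1/2}$$
with $y=tS_A$, followed by the Cauchy–Schwarz inequality. This yields
$$\Phi_A(t)=1-(\lambda^2\varsigma^2/2+o(1))\,|A|/n,$$
uniformly in $A\in\mathcal P$. Since $M_1/n\to0$ and $\sum_{\mathcal P}|A|/n\to1$, (5.2) follows. The proof of Lemma 3.1 is complete. □

### 5.4. Proof of Lemma 4.1

*Construction.* Declare each pair $(z,j)\in\mathbb Z^N\times\mathbb N$ a *germ*, independently, with probability $\pi_jm_j^{-N}$. The germ $(z,j)$ has *level* $j$ and covers the sites $z+\{0,\dots,m_j-1\}^N$. It carries a *cell*, drawn uniformly from $\mathcal F_j$, and an independent standard normal *mark*.

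A site covered by exactly one germ is *owned* by that germ; all other sites are *free*. Let $\tilde\pi_j\le\pi_j$ be the probability that a site is owned by a germ of level $j$. Integrating (4.1) gives $\sum\pi_j\le1/2$.

Given the germs and their cells, draw the $X_i$ independently. At an owned site, $X_i$ is uniform on the owner's cell. At a free site, it has the density $f_0\le2$ on $\mathbb I$ proportional to $1-\sum\tilde\pi_jf_j$.

Let $\sigma_0^2:=1-\sum\tilde\pi_jv_j^2f_j$, and let the $\zeta_i$ be independent standard normal variables. Set $Y_i:=\sigma_0(X_i)\zeta_i$ at free sites. At a site owned by a germ of level $j$, add $v_j$ times the owner's mark to this value.

The field is a shift-equivariant function of an i.i.d. field, so it is stationary and ergodic. By construction, $X_0$ is uniform, $g=0$ and $\sigma^2=1$. Also $E[|Y_0|^p\mid X_0=y]\le C+C\sum\pi_jv_j^pf_j(y)$.

Two sites are owned by distinct germs of levels $j$ and $j'$ with probability at most $\pi_j\pi_{j'}$. Hence the density of $(X_0,X_k)$ at $(y,y')$ is at most
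$$\Big(f_0+\sum_j\pi_jf_j\Big)(y)\,\Big(f_0+\sum_j\pi_jf_j\Big)(y')+\sum_j\pi_jf_j(y)/h_j.$$
By (4.1), the field is standard.

*Mixing.* Let $\operatorname{dist}(S,S')=m$ and $|S|\le|S'|$. Recompute the observations on $S$, ignoring all germs with $m_j>m$. The result is independent of the original observations on $S'$. It differs from the original observations on $S$ with probability at most $|S|\sum_{m_j>m}\pi_j$. This proves (M′).

*Failure of the limit law.* Fix $B=B(x,b)\subset\mathbb I$, use the uniform kernel, and let $\Lambda$ be a growing cube. We have
$$g_n(x)=\frac1{n\operatorname{vol}B}\sum_{i\in\Lambda}w_i1_B(X_i)Y_i,$$
where the weights $w_i$ depend on the covariates only. By the ergodic theorem, $U_n$ converges to $\operatorname{diag}(1,\frac13,\dots,\frac13)$. So, almost surely, $w_i\ge1/2$ for all $i$ with $X_i\in B$ once the cube is large.

Let $N_{z,j}$ be the number of sites owned by $(z,j)$ whose covariate lies in $B$, with $N_{z,j}=0$ if $(z,j)$ is not a germ. Given the germs, cells and covariates, $T:=(n\operatorname{vol}B)^{1/2}g_n(x)$ is centered normal. By the ergodic theorem, its conditional variance has lower limit at least
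$$\frac1{4\operatorname{vol}B}\sum_jv_j^2\,EN_{0,j}^2.$$
Given that $(0,j)$ is a germ with cell $F$, it owns each site that it covers with probability at least $1/2$. The conditional mean of $N_{0,j}$ is then at least $m_j^N\operatorname{vol}(F\cap B)/(2h_j)$. By Jensen's inequality, the lower limit is at least $D(x,b)/16$.

Choose bandwidths tending to zero with $D(x,b)>32$. Then choose cubes so large that (B) holds and the conditional variance exceeds $2$ with probability tending to one. It follows that
$$\limsup P(|T|\le1)\le P(|\mathcal N(0,2)|\le1).$$
But (2.3) would give $T\to\mathcal N(0,1)$. □

### 5.5. Proof of Theorem 4.2

We take Gaussian white noise and alter its law in certain widely spread directions, without changing its low-order moments.

Fix an integer $s\ge2\kappa$. Let $\chi$ have the $s$-point Gauss–Hermite distribution. It is bounded, its first $2s-1$ moments are those of a standard normal variable $Z$, and its cumulant of order $2s$ is $-s!$. Let $\zeta$ be a standard normal vector independent of $\chi$ and $Z$. Taylor's formula for translates of the normal density gives, for every vector $\psi$,
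$$d_{TV}(\zeta+\chi\psi,\ \zeta+Z\psi)\le C\|\psi\|^{2s}.\tag{5.10}$$
Here $\|\cdot\|$ is the Euclidean norm, and $C$ depends only on $s$.

*Construction.* Let the $X_i$ be i.i.d. uniform on $\mathbb I$. At generation $l=1,2,\dots$, partition $\mathbb I$ into congruent cubic cells of volume $h_l$, and give each cell $F$ an integer $m_F$. Write $M_F:=m_F^N$.

For each cell $F$, declare each site an $F$-germ, independently, with probability $1/M_F$. An $F$-germ $z$ with no other $F$-germ within distance $m_F$ defines the *block* $z+\{0,\dots,m_F-1\}^N$. The sites of that block with $X_i\in F$ form a *group* $G$, provided that they number at least $h_lM_F/2$. We call the covariates and the germs the *configuration*.

The groups of generation $l$ are disjoint. So, with $e_G:=|G|^{-1/2}1_G$, the sum $P_l:=\sum_Ge_Ge_G^\top$ over these groups is an orthogonal projection in $\ell^2(\mathbb Z^N)$. Define
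$$R_0:=\mathrm{Id},\qquad \psi_G:=R_{l-1}e_G,\qquad R_l:=R_{l-1}-R_{l-1}P_lR_{l-1}.$$
By induction, $R_l\ge R_{l-1}-R_{l-1}^2\ge0$. Hence $R_l$ decreases to a limit $R_\infty\ge0$, and $R_\infty+\sum_G\psi_G\psi_G^\top=\mathrm{Id}$, where the sum now runs over all generations.

There is a deterministic $\rho_l$, fixed by the earlier generations, such that row $i$ of $R_{l-1}$ is supported within distance $\rho_l$ of $i$ and is determined by the configuration there. Put $L_l:=(2\rho_l+1)^N$, and choose $h_l\le2^{-l}L_l^{-2}$. Then choose the $m_F$ of generation $l$ as distinct powers of two, larger than $\rho_l$ and than all earlier $m_F$, and such that
$$h_lM_F\ge2^{l+2}L_l,\qquad M_F\ge(2C_l/h_l)^2.$$
The constant $C_l$, specified below, depends only on $\rho_l$, $N$ and $s$.

The diagonal entries of $R_{l-1}P_lR_{l-1}$ are at most $L_l/\min|G|\le2^{-l-1}$, where the minimum runs over the groups of generation $l$. Thus every diagonal entry of every $R_l$ is at least $1/2$.

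Given the configuration, put
$$Y:=\zeta+\Gamma+\sum_G\chi_G\psi_G.$$
Here $\zeta$ is standard white noise, $\Gamma$ is centered Gaussian with covariance $R_\infty$, and the $\chi_G$ are copies of $\chi$, all independent. Conditionally, $Y$ is centered with covariance $2\,\mathrm{Id}$, and $\langle w,Y\rangle$ is sub-Gaussian with parameter $C\|w\|$. The field is therefore standard, with $\sigma^2=2$.

*Mixing.* Let $\operatorname{dist}(S,S')=m$, $S^*:=S\cup S'$ and $k:=|S^*|$. We may assume that $k\le(m/20)^N$, since otherwise (M″) is trivial. Call a cell, and its groups, *large* if $m_F\ge m/20$, and *small* otherwise.

Replace $\chi_G$ by a standard normal variable for every large group. Given the configuration, the new response field is the sum of $\sum_{\rm small}\chi_G\psi_G$ and an independent Gaussian field with covariance $2\,\mathrm{Id}-\sum_{\rm small}\psi_G\psi_G^\top$. No small $\psi_G$ is nonzero on both $S$ and $S'$. The values of the small $\psi_G$ at a site are determined by the configuration within distance $m/5$. So the new observations on $S$ and on $S'$ are independent.

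Making the replacements one at a time and using (5.10), we obtain
$$\alpha(S,S')\le C\sum_{F\text{ large}}EZ_F^s,\qquad Z_F:=\sum_{G\text{ of }F}\ \sum_{i\in S^*}\psi_G(i)^2.$$
For a cell $F$ of generation $l$,
$$Z_F\le\frac2{h_lM_F}\sum_{i\in S^*}A_i,\qquad A_i:=\Big(\sum_{i'}|R_{l-1}(i,i')|\,1_F(X_{i'})\Big)^2.$$
By stationarity, the diagonal terms of this square have total expectation $E[1_F(X_0)\sum_iR_{l-1}(i,0)^2]\le h_l$. The other terms contribute at most $L_l^2h_l^2\le h_l$. So $EA_i\le2h_l$.

The $A_i$ are bounded by $L_l^2$, and they are independent beyond distance $2\rho_l$. Splitting $\mathbb Z^N$ into residue classes and applying Hoeffding's inequality gives $\|\sum_{S^*}(A_i-EA_i)\|_s\le C_l\sqrt k$, which defines $C_l$. Since $k\le M_F$,
$$\|Z_F\|_s\le4k/M_F+(k/M_F)^{1/2}\le5(k/M_F)^{1/2}.$$
Hence $EZ_F^s\le C(k/M_F)^\kappa$. The $m_F$ are distinct powers of two, so summing over large cells gives $\alpha(S,S')\le Ck^\kappa m^{-\kappa N}$.

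*Failure of the limit law.* Let $x$ be an interior point, and let $F$ be the cell of generation $l$ that contains it. Take $b=h_l^{1/d}$, $B=B(x,b)\supset F$ and $\Lambda=\{1,\dots,2m_F\}^N$. Condition (B) holds as $l\to\infty$. Put
$$w(i):=(n\operatorname{vol}B)^{-1/2}1\{i\in\Lambda,\ X_i\in B\},\qquad T:=\langle w,Y\rangle.$$
The covariates are i.i.d., and the responses are conditionally uncorrelated. So, with the uniform kernel, $(n\operatorname{vol}B)^{1/2}g_n(x)=T+o_P(1)$. Thus (2.3) would imply $T\to\mathcal N(0,2)$.

All moments of $\|w\|$ tend to one, and all moments of $T$ are bounded. Computing conditional cumulants, we find
$$ET^{2s}=2^sEZ^{2s}-s!\,E\sum_G\langle\psi_G,w\rangle^{2s}+o(1).\tag{5.11}$$

With probability bounded away from zero, $\Lambda$ contains a block for $F$, and that block contains a group $G$. Let $\Pi$ count the ordered pairs of distinct sites of $\Lambda$ that are within distance $\rho_l$ and have both covariates in $B$. Then $E\Pi\le nL_l(\operatorname{vol}B)^2=o(h_lM_F)$. The bound on the diagonal of $R_{l-1}$ gives
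$$\langle\psi_G,w\rangle\ge(|G|\,n\operatorname{vol}B)^{-1/2}\big(|G|/2-\Pi\big).$$
The right-hand side exceeds a positive constant with probability bounded away from zero. By (5.11), $ET^{2s}$ stays away from the corresponding moment of $\mathcal N(0,2)$. As the higher moments are bounded, $T$ does not converge to that law. □

## References

Bosq, D., Merlevède, F. and Peligrad, M. (1999). Asymptotic normality for density kernel estimators in discrete and continuous time. *J. Multivariate Anal.* **68** 78–95.

Dedecker, J. (1998). A central limit theorem for stationary random fields. *Probab. Theory Related Fields* **110** 397–426.

Doukhan, P., Massart, P. and Rio, E. (1994). The functional central limit theorem for strongly mixing processes. *Ann. Inst. H. Poincaré Probab. Statist.* **30** 63–82.

El Machkouri, M. (2011). Asymptotic normality of the Parzen–Rosenblatt density estimator for strongly mixing random fields. *Stat. Inference Stoch. Process.* **14** 73–84.

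El Machkouri, M. (2013). On the asymptotic normality of frequency polygons for strongly mixing spatial processes. arXiv:1307.7054.

El Machkouri, M., Es-Sebaiy, K. and Ouassou, I. (2017). On local linear regression for strongly mixing random fields. *J. Multivariate Anal.* **156** 103–115.

El Machkouri, M., Fan, X. and Reding, L. (2020). On the Nadaraya–Watson kernel regression estimator for irregularly spaced spatial data. *J. Statist. Plann. Inference* **205** 92–114.

Hall, P. and Hart, J. D. (1990). Nonparametric regression with long-range dependence. *Stochastic Process. Appl.* **36** 339–351.

Hallin, M., Lu, Z. and Tran, L. T. (2004). Local linear spatial regression. *Ann. Statist.* **32** 2469–2500.

Masry, E. and Fan, J. (1997). Local polynomial estimation of regression functions for mixing processes. *Scand. J. Statist.* **24** 165–179.

Newman, C. M. (1980). Normal fluctuations and the FKG inequalities. *Comm. Math. Phys.* **74** 119–128.

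Rio, E. (1993). Covariance inequalities for strongly mixing processes. *Ann. Inst. H. Poincaré Probab. Statist.* **29** 587–597.

Rio, E. (2000). *Théorie asymptotique des processus aléatoires faiblement dépendants.* Springer, Berlin.

Stein, E. M. and Weiss, G. (1971). *Introduction to Fourier Analysis on Euclidean Spaces.* Princeton Univ. Press.

Viennet, G. (1997). Inequalities for absolutely regular sequences: Application to density estimation. *Probab. Theory Related Fields* **107** 467–492.
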